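\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
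\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\begin{document}

\title{Borel--Weil Theory without Homogeneity\\
for Groups over Commutative Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X(\cA)=G(\cA)/P(\cA)$ be a flag manifold over a commutative unital
Banach algebra $\cA$. Neeb and Sepp\"anen proved that a homogeneous line
bundle on $X(\cA)$ with a non-zero holomorphic section is a tensor product
of pullbacks from $X(\C)$ by evaluation maps. We prove this for every
holomorphic line bundle, and a meromorphic section suffices.

We also determine the whole Picard group of $X(\cA)$. Non-homogeneous line
bundles exist exactly when $X(\C)$ has a factor $\bP^1$ and $\cA$ carries a
non-zero symmetric bilinear form that is local in a suitable sense. Finally,
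we decide for each line bundle whether its space of sections is finite
dimensional and whether it is irreducible.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra, $\fp\subseteq\g$ a parabolic
subalgebra and $\cA$ a commutative unital Banach algebra. The $1$-connected
Banach--Lie group $G(\cA)$ of $\g\otimes\cA$ and the connected subgroup
$P(\cA)$ belonging to $\fp\otimes\cA$ define a complex Banach manifold
$X(\cA)=G(\cA)/P(\cA)$. For $\cA=\C$ this is a flag manifold $X$. For the dual
numbers it is the tangent bundle of $X$, and for $\cA=C^k(\mathbb S^1)$ it is
the universal covering of a loop space of~$X$.

Building on \cite{MNS10}, Neeb and Sepp\"anen \cite{NS11} classified the
\emph{homogeneous} line bundles on $X(\cA)$ that have non-zero holomorphic
sections. They are the finite tensor products
\[
\eta_1^*L_1\otimes\cdots\otimes\eta_r^*L_r ,
\]
where the $L_j$ are dominant line bundles on $X$ and the maps
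$\eta_j\colon X(\cA)\to X$ come from characters of $\cA$. For $\cA=\C$ all
line bundles are homogeneous. In general homogeneity is a severe restriction:
already on $T\bP^1$ the homogeneous bundles form a group $\Z\times\C$ inside
an infinite dimensional Picard group.

In this paper we remove the hypothesis. The list above contains \emph{all}
holomorphic line bundles with a non-zero holomorphic section, and without the
dominance condition it is the list of those with a non-zero meromorphic
section (Theorem~\ref{thm:main}). We then classify the remaining line bundles
as well. If $X$ has $m$ factors $\bP^1$, then
\[
\Pic X(\cA)\cong\widehat P(\cA)\times\Mon(\cA)^m .
\]
Here $\widehat P(\cA)$ is the group of holomorphic characters of $P(\cA)$, and
$\Mon(\cA)$ is an $\SL_2(\C)$-module whose isotypic components we describe by
multilinear forms on $\cA$ (Theorems~\ref{thm:pic} and~\ref{thm:mon}). In
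particular, every line bundle is homogeneous if $m=0$ or if $\cA$ is a
$C^*$-algebra. The three theorems hold for all $\cA$, $\g$ and~$\fp$.

The paper is organized as follows. Section~\ref{sec:prelim} contains notation
and some general lemmas. In Section~\ref{sec:higgs} we attach to each line
bundle a holomorphic function on $G(\cA)$, its Higgs field. It determines the
bundle and is constant exactly for homogeneous bundles. The main theorem is
stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. For
$\fsl_2(\C)$ a section forces the Higgs field to be bounded, and in higher
rank the field is always constant. Section~\ref{sec:pic} treats the Picard
group. In Section~\ref{sec:sections} we show that sections depend only on jets
of an explicit order at the $\eta_j$. This gives necessary and sufficient
conditions for finite dimensionality and for irreducibility. The infinite
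dimensional example of \cite[Sec.~7]{NS11} is a special case.

Apart from \cite{NS11}, the closest earlier work concerns $C^k$ and Sobolev
loop spaces of $\bP^1$. Zhang classified the line bundles invariant under the
loop group and found those with sections \cite{Zh03}. Lempert and Zhang
computed the Dolbeault group $H^{0,1}$ in terms of local functionals
\cite{LZ04}. Zhang then obtained the Picard group and showed that invariance
under constant M\"obius transformations implies invariance under the loop
group \cite{Zh10}. These results are the model for Section~\ref{sec:pic}.
Their proofs use partitions of unity on the circle and a cover by constant
affine charts, and neither is available for a general $\cA$. In another
direction, \cite{JN15} extends the classification of bounded unitary
representations in \cite{NS11} to continuous inverse algebras.

The Higgs field is an adaptation of Ward's twistor construction \cite{Wa77}.
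For $T\bP^1$ it is the abelian case of Hitchin's correspondence with monopoles
\cite{Hi82}, and related generalized Bogomolny equations occur in \cite{PP88}.
The bound for roots in Section~\ref{sec:sl2} resembles a proof of the
Gleason--Kahane--\.Zelazko Theorem \cite{RS81}, and leading terms of
polynomials are used for invariant bundles in \cite{Zh03}. Spaces of sections
are analytic counterparts of dual Weyl modules. For finitely generated
algebras, finite dimensionality and reduction to finite jets belong to the
known theory of these modules \cite{FL04,CFK10}. We do not obtain a general
formula for their dimension.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cA$ is a commutative complex Banach algebra with unit,
$\|1\|=1$, and $\widehat\cA$ is its set of characters. A prime denotes the
continuous dual. We write $V(\cA)=V\otimes\cA$ and $xa=x\otimes a$.

Fix a Cartan subalgebra $\fh\subseteq\g$ with Weyl group $\cW$ and positive
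roots $\Delta^+$. As in \cite{NS11}, $\fp$ contains
$\fb=\fh+\sum_{\alpha\in\Delta^+}\g_{-\alpha}$. Let $\Pi_P$ be the set of
simple roots with $\g_\alpha\not\subseteq\fp$. The coroots $\check\alpha$,
$\alpha\in\Pi_P$, give a basis of
\[
\fc:=\fp/[\fp,\fp].
\]
The dual basis of $\fc^*\subseteq\fh^*$ consists of the fundamental weights
$\varpi_\alpha$, and $\Lambda$ denotes their $\Z$-span.

For $\cA=\C$ we write $G$, $P$, $X$, and we regard these as subsets of
$G(\cA)$, $P(\cA)$, $X(\cA)$. The base point of $X$ is $o$. Each
$\eta\in\widehat\cA$ induces a map $X(\cA)\to X$, also denoted $\eta$. For
$\xi\in\g(\cA)$, the left invariant derivative on $G(\cA)$ is $D_\xi$.
Forms and connections on $G(\cA)$ are evaluated on left invariant vector
fields.

A character $\chi\in\widehat P(\cA)$ defines the line bundle
$\cL_\chi=G(\cA)\times_\chi\C$, with $[gp,z]=[g,\chi(p)z]$. Its holomorphic
sections are the $f\in\cO(G(\cA))$ with $f(gp)=\chi(p)^{-1}f(g)$. A line
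bundle is \emph{homogeneous} if it is isomorphic to some $\cL_\chi$. On $X$
we write $L_\lambda$ for the bundle whose character has differential
$\lambda\in\Lambda$. We use the classical facts
\[
\Lambda\cong\Pic X\cong H^2(X,\Z),\qquad H^1(X,\cO)=0,\qquad
\dim H^1(X,\Omega^1)=\dim\fc .
\]

\begin{thm}[{\cite[Thm.~4.2]{NS11}}]\label{thm:NS}
The bundle $\cL_\chi$ has a non-zero holomorphic section if and only if the
differential of $\chi$ is a finite sum $\sum_j\lambda_j\otimes\eta_j$ with
$\eta_j\in\widehat\cA$ and dominant $\lambda_j\in\Lambda$. In this case
$\cL_\chi\cong\bigotimes_j\eta_j^*L_{\lambda_j}$.
\end{thm}

For an idempotent $\eps\in\cA$, let $\iota_\eps\colon G\to G(\cA)$ be the
homomorphism integrating $x\mapsto x\eps$. Recall that the kernel of
$\exp\colon\cA\to\cA^\times$ is generated by the elements $2\pi i\eps$.

\begin{lem}\label{lem:char}
Differentiation identifies $\widehat P(\cA)$ with the group of all
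$\mu\in\fc(\cA)'$ such that $\mu(\check\alpha\eps)\in\Z$ for all
$\alpha\in\Pi_P$ and all idempotents $\eps$.
\end{lem}

\begin{proof}
The condition is necessary because
$\exp(2\pi i\check\alpha\eps)=\iota_\eps(\1)=\1$. If it holds, then
$e^a\mapsto e^{\mu(\check\alpha a)}$ is a holomorphic character of $\exp\cA$.
Let $v$ be a lowest weight vector of weight $-\varpi_\alpha$ in a finite
dimensional $\g$-module. The inverse of the action of $P(\cA)$ on
$v\otimes\cA$ is a homomorphism $P(\cA)\to\exp\cA$ with differential
$\varpi_\alpha\otimes\mathrm{id}$. Compose the two maps and take the product
over $\alpha$.
\end{proof}

\begin{lem}\label{lem:seesaw}
If $M$ is a connected complex Banach manifold, then every holomorphic line
bundle on $M\times X$ is an exterior product $\cM\boxtimes L$.
\end{lem}

\begin{proof}
The restrictions to the slices $\{m\}\times X$ have the same Chern class, so
they are isomorphic. After tensoring with an exterior product, we may assume
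that they are trivial and that there is a holomorphic frame over
$M\times\{o\}$. The frame extends uniquely to a nowhere vanishing section $s$
that is holomorphic on each slice. For a holomorphic disc $\mathbb D\to M$,
the pullback of the bundle to $\mathbb D\times X$ is trivial, because its
Chern class and $H^1(\mathbb D\times X,\cO)$ vanish. In a trivialization $s$ is
constant on slices, hence holomorphic on $\mathbb D\times X$.

It remains to see that $s$ is continuous. Let $m_n\to m$, choose a continuous
hermitian metric near $\{m\}\times X$, and take $c_n>0$ such that
$c_ns(m_n,\cdot)$ has maximum norm $1$. By Montel's Theorem, every
subsequence has a subsequence converging uniformly to a non-zero holomorphic
section over $\{m\}\times X$, that is, to $c\,s(m,\cdot)$ with $c\ne0$.
Evaluation at $o$ gives $c_n\to c$ along this subsequence. Hence
$s(m_n,\cdot)\to s(m,\cdot)$ uniformly.
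\end{proof}

\begin{lem}\label{lem:hartogs}
Let $f_n$, $n\geq1$, be holomorphic maps from a connected complex Banach
manifold $M$ to a Banach space. Suppose that the functions $\|f_n\|^{1/n}$
are locally uniformly bounded and tend to $0$ pointwise. Then
$\sum_nz^nf_n$ is holomorphic on $M\times\C$. Moreover, in any chart,
$\|d^jf_n(m)\|^{1/n}\to0$ for all $j$ and $m$.
\end{lem}

\begin{proof}
Hartogs' Lemma, applied to the subharmonic functions $\frac1n\log\|f_n\|$ on
a holomorphic disc $\mathbb D\to M$, shows that the series converges locally
uniformly on $\mathbb D\times\C$. So the sum is G\^ateaux holomorphic in every
chart, and it is holomorphic near $M\times\{0\}$. By Zorn's Theorem
\cite{Zo45}, a G\^ateaux holomorphic map on a domain in a Banach space that
is holomorphic near one point is holomorphic everywhere. The last assertion
follows because $\sum_nz^nd^jf_n(m)$ is then entire in $z$.
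\end{proof}

\section{The Higgs field of a line bundle}\label{sec:higgs}

For $t=\gamma P\in X$ put $\fp_t=\Ad(\gamma)\fp$ and define
\[
q_t\colon\fp_t\to\fc,\qquad q_t(x)=\Ad(\gamma)^{-1}x+[\fp,\fp].
\]
This does not depend on $\gamma$, since $P$ acts trivially on $\fc$. We extend
$q_t$ linearly over~$\cA$.

\begin{lem}\label{lem:split}
For every holomorphic family $\omega_t\in\fp_t^*$, $t\in X$, there are unique
$\omega\in\g^*$ and $\varphi\in\fc^*$ with
$\omega_t=\omega|_{\fp_t}+\varphi\circ q_t$.
\end{lem}

\begin{proof}
The bundle with fibers $\fp_t^*$ is the quotient of $X\times\g^*$ by
$\Omega^1_X$. Its space of sections therefore has dimension at most
$\dim\g+\dim\fc$. The two summands in the statement define $G$-equivariant
injections of $\g^*$ and $\fc^*$ into this space. Their images intersect
trivially, because $G$ acts trivially on $\fc^*$ and has no invariants in
$\g^*$.
\end{proof}

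Let $\cL$ be a holomorphic line bundle on $X(\cA)$, and consider
\[
\kappa\colon G(\cA)\times X\to X(\cA),\qquad\kappa(g,t)=\kappa_t(g)=g\cdot t .
\]
By Lemma~\ref{lem:seesaw} we may identify $\kappa^*\cL$ with a product
$\cM\boxtimes L$. Up to a constant line, $\cM$ is then $\kappa_t^*\cL$ for
every $t$. So $\cM$ has a canonical flat connection $\nabla^t$ along the
fibers of $\kappa_t$, for which pullbacks of sections of $\cL$ are parallel.
The operator $\nabla^t_\xi$ is defined for $\xi\in\fp_t(\cA)$.

Let $\sigma$ be a local frame of $\cM$. For fixed $g$ and $a$, the functionals
$x\mapsto(\nabla^t_{xa}\sigma/\sigma)(g)$ form a holomorphic family as in
Lemma~\ref{lem:split}. The coordinates of $\omega$ and $\varphi$ are fixed
linear combinations of finitely many values of the family. Hence they are
holomorphic functions of $g$ with values in $\cA'$. A change of frame changes
only $\omega$, by a logarithmic derivative. Thus there are a unique
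holomorphic connection $\nabla$ on $\cM$ and a unique holomorphic map
$\Phi\colon G(\cA)\to\fc(\cA)'$ with
\begin{equation}\label{eq:higgs}
\nabla^t_\xi=\nabla_\xi+\Phi[q_t\xi]\qquad(t\in X,\ \xi\in\fp_t(\cA)).
\end{equation}
Here $\Phi[c]$ denotes the function $g\mapsto\Phi(g)(c)$.

\begin{defn}
We call $\Phi_\cL:=\Phi$ the \emph{Higgs field} of $\cL$.
\end{defn}

\begin{rem}\label{rem:natural}
Holomorphic functions on $G(\cA)\times X$ are constant along $X$, so
$\Phi_\cL$ depends only on the isomorphism class of $\cL$. Uniqueness in
\eqref{eq:higgs} gives
\[
\Phi_{\cL\otimes\cL'}=\Phi_\cL+\Phi_{\cL'},\qquad
\Phi_{g^*\cL}(g')=\Phi_\cL(gg').
\]
It also gives compatibility with a decomposition $\g=\g_1\oplus\g_2$. The
field of $\cL_1\boxtimes\cL_2$ is $(\Phi_{\cL_1}(g_1),\Phi_{\cL_2}(g_2))$, and
the field of $\cL|_{X_1(\cA)\times\{o\}}$ is the first component of
$\Phi_\cL(g_1,\1)$.
\end{rem}

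Let $K$ be the curvature of $\nabla$. Since $\nabla^t$ is flat and $q_t$
vanishes on commutators,
\begin{equation}\label{eq:bog}
K(\xi,\zeta)+D_\xi\Phi[q_t\zeta]-D_\zeta\Phi[q_t\xi]=0
\qquad(t\in X,\ \xi,\zeta\in\fp_t(\cA)).
\end{equation}

\begin{prop}\label{prop:constant}
The Higgs field of $\cL_\chi$ is the differential of $\chi$. Conversely, if
$\Phi_\cL$ is constant, then $\cL$ is homogeneous. In particular,
$\cL\mapsto\Phi_\cL$ is injective on $\Pic X(\cA)$.
\end{prop}

\begin{proof}
The action of $G(\cA)$ on $\cL_\chi$ identifies $\kappa^*\cL_\chi$ with
$\cO\boxtimes\cL_\chi|_X$. An element $\xi\in\fp_t(\cA)$ acts on the fiber
over $t$ by $d\chi(q_t\xi)$. So $\nabla^t_\xi=D_\xi+d\chi(q_t\xi)$, which is
the first assertion.

Suppose that $\Phi$ is constant, and fix $g$, $a$, $b$. By \eqref{eq:bog}, the
bilinear form $\beta(x,y)=K(xa,yb)(g)$ vanishes on every Borel subalgebra of
$\g$. Two weight spaces of a Cartan subalgebra lie in a common Borel
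subalgebra unless they belong to opposite roots. So $\beta$ is invariant under
every Cartan subalgebra, hence under $\g$. It is therefore a combination of
the Killing forms of the simple ideals. As it vanishes on $\fh$, it is zero.

Thus $K=0$. Since $G(\cA)$ is simply connected, $\kappa_o^*\cL$ has a
$\nabla$-parallel frame $\sigma$. For $p\in P(\cA)$ write
$\sigma(gp)=\chi_g(p)\sigma(g)$ in the fiber $\cL_{g\cdot o}$. By
\eqref{eq:higgs}, the left logarithmic derivative of $\chi_g$ is the constant
$\Phi\circ q_o$, and $\chi_g(\1)=1$. So $\chi:=\chi_g$ is independent of $g$,
and hence is a character. The map $[g,z]\mapsto z\sigma(g)$ is an isomorphism
$\cL_\chi\to\cL$. If $\Phi=0$, then $\chi=1$, which proves injectivity.
\end{proof}

\section{Line bundles with sections}\label{sec:main}

A meromorphic section is one that is locally a quotient of holomorphic
functions.

\begin{thm}\label{thm:main}
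Let $\cL$ be an arbitrary holomorphic line bundle on $X(\cA)$.
\begin{itemize}
\item[\rm(a)] $\cL$ has a non-zero meromorphic section if and only if
\begin{equation}\label{eq:product}
\cL\cong\eta_1^*L_{\lambda_1}\otimes\cdots\otimes\eta_r^*L_{\lambda_r}
\end{equation}
for some $r\geq0$, distinct $\eta_j\in\widehat\cA$ and non-zero
$\lambda_j\in\Lambda$. The pairs $(\eta_j,\lambda_j)$ are unique up to order.
\item[\rm(b)] $\cL$ has a non-zero holomorphic section if and only if
\eqref{eq:product} holds with all $\lambda_j$ dominant.
\end{itemize}
In particular, every line bundle with a non-zero meromorphic section is
homogeneous.
\end{thm}

\begin{rem}
Equivalently, the group of Cartier divisors on $X(\cA)$ modulo linear
equivalence is $\bigoplus_{\eta\in\widehat\cA}\Pic X$, and a class is
effective exactly when all its components are. Thus the divisor class group
depends only on the set $\widehat\cA$ and on $X$, although the Picard group
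depends on the finer structure of $\cA$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The $\fsl_2$-case}\label{sec:sl2}

Let $\g=\fsl_2(\C)$ with its standard basis $E,H,F$, and let
$\fp=\C H+\C E$. Then $X=\C\cup\{\infty\}$ and $o=\infty$. We identify $\fc$
with $\C$ by $q_\infty(H)=1$, so that $\Phi$ takes values in $\cA'$. Since
$q_0(H)=-1$, we have
\begin{equation}\label{eq:difference}
\nabla^0_{Ha}=\nabla^\infty_{Ha}-2\Phi[a].
\end{equation}
Define $u,v\colon\cA\to X(\cA)$ by $u(b)=\exp(Eb)\cdot0$ and
$v(b)=\exp(Fb)\cdot\infty$. Applying $\exp(Ha)$ to $u(1)=v(1)$ shows that
$u(b)=v(b^{-1})$ for $b\in\exp\cA$.

\begin{prop}\label{prop:sl2}
If $\cL$ has a holomorphic section $s\ne0$, then $\Phi_\cL$ is constant.
\end{prop}

\begin{proof}
Write $\kappa^*\cL=\cM\boxtimes\cO(n)$. Then $n\geq0$, as $\kappa^*s\neq0$.
We show that $\|\Phi(g)\|\leq2^n$ for all $g$. Liouville's Theorem, applied to
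$z\mapsto\Phi(g\exp z\xi)$, then proves the proposition. The elements $g$ with
$s(g\cdot0)\ne0$ and $s(g\cdot\infty)\ne0$ are dense, so it is enough to treat
these. Replacing $\cL$ by $g^*\cL$, which does not change $n$, we may assume
that $g=\1$.

Choose a $\nabla^\infty$-parallel frame $\sigma$ of $\cM$ over $P(\cA)$. In
this frame and the standard frame of $\cO(n)$ over $\C$, the section
$\kappa^*s$ is a holomorphic function $S(g,t)$ on $P(\cA)\times\C$. It is a
polynomial of degree at most $n$ in $t$. The coefficient of $t^n$ represents
$s(g\cdot\infty)=s(\infty)$, so it is a non-zero constant, and we normalize
it to be $1$. Put
\[
p(b):=S(\exp(Eb),0).
\]
This entire function on $\cA$ represents $u^*s$ in a holomorphic frame of
$u^*\cL$, and $p(0)\neq0$.

Choose $R>0$ such that $s(v(b))\ne0$ for $\|b\|\leq1/R$. If $|t|>\|b\|+R$,
then $b+t\in\exp\cA$ and $\|(b+t)^{-1}\|\leq1/R$. So $s$ does not vanish at
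$\exp(Eb)\cdot t=u(b+t)$. All roots of the monic polynomial
$S(\exp(Eb),\cdot)$ therefore have modulus at most $\|b\|+R$, and
\[
|p(b)|\leq(\|b\|+R)^n .
\]
By the Cauchy estimates, $p$ is a polynomial of degree at most $n$. Its
homogeneous part of degree $n$ satisfies $|p_n(b)|\leq\|b\|^n$, a bound in
which $R$ no longer occurs.

For $a\in\cA$, the polynomials $p(te^{2a})$ and $S(\exp(Ha),t)$ both represent
the section $t\mapsto s(u(te^{2a}))$ in holomorphic frames over $\C$. They
have the same zeros with multiplicities, so they are non-zero multiples of
each other. Comparing leading and constant coefficients gives
$p_n(e^{2a})\ne0$ and
\[
S(\exp(Ha),0)=p(0)/p_n(e^{2a}),\qquad p_n(1)=1 .
\]
The section $S(\cdot,0)\sigma$ is $\nabla^0$-parallel along $\exp(H\cA)$. By
\eqref{eq:difference},
\[
2\Phi[a](\1)=\frac{d}{dz}\Big|_{z=0}\log S(\exp(zHa),0)=-2\,dp_n(1)(a).
\]
Since $|p_n|\leq2^n$ on the ball of radius $1$ around $1$, Cauchy's estimate
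gives $\|\Phi(\1)\|\leq2^n$.
\end{proof}

\subsection{The general case}

Let $\g=\bigoplus_i\g_i$ be the decomposition into simple ideals. It induces
decompositions $G(\cA)=\prod G_i(\cA)$, $X(\cA)=\prod X_i(\cA)$,
$\cW=\prod\cW_i$ and $\Phi=(\Phi_i)$. The next proposition does not assume the
existence of a section.

\begin{prop}\label{prop:rank}
Every holomorphic line bundle on $X(\cA)$ is an exterior product of line
bundles $\cL_i$ on the $X_i(\cA)$. If $\g_i$ has rank at least $2$, then
$\cL_i$ is homogeneous.
\end{prop}

\begin{proof}
Fix $g\in G(\cA)$, $a,b\in\cA$, a root $\alpha$ of $\g_i$ and
$x\in\g_\alpha$. Define $\lambda=(\lambda_j)\in\fc^*\subseteq\fh^*$ by
$\lambda(c)=D_{xa}\Phi[cb](g)$. Let $w\in\cW$ satisfy
$w^{-1}\alpha\in-\Delta^+$, and put $t=wP$. Then $\fp_t$ contains $x$ and
$\fh$, and $q_t(x)=0$. So \eqref{eq:bog} gives
\[
(w\lambda)(h)=-K(xa,hb)(g)\qquad(h\in\fh).
\]
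The right hand side does not depend on $w$.

The condition on $w$ involves only its component in $\cW_i$. For $j\ne i$ it
follows that $\lambda_j$ is $\cW_j$-invariant, hence zero. Half of the
elements of $\cW_i$ satisfy the condition, so the orbit $\cW_i\lambda_i$ has
at most two elements. Their sum is invariant, hence zero. So the orbit spans
an invariant subspace of dimension at most one. The reflection representation
is irreducible, and therefore $\lambda_i=0$ if $\g_i$ has rank at least $2$.

Replacing $x$, $\fh$ and $t$ by their translates under $\gamma\in G$ gives the
same conclusions for $\Ad(\gamma)x$, and these vectors span $\g_i$. Hence
$\Phi_j(g)$ depends only on $g_j$, and it is constant if $\g_j$ has rank at
least $2$. Let $\cL_i$ be the restriction of $\cL$ to the factor $X_i(\cA)$
through $o$. By Remark~\ref{rem:natural}, $\cL$ and $\boxtimes_i\cL_i$ have
the same Higgs field. Proposition~\ref{prop:constant} now yields both
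assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The product in \eqref{eq:product} has Higgs field
$\sum_j\lambda_j\otimes\eta_j$. Distinct characters of $\cA$ are linearly
independent, which gives uniqueness.

Suppose that $\cL=\boxtimes_i\cL_i$ has a non-zero holomorphic section.
Restricting it to the factors through a point where it does not vanish shows
that each $\cL_i$ has one. By Propositions~\ref{prop:sl2},
\ref{prop:constant} and~\ref{prop:rank}, all $\cL_i$ are homogeneous, and so
is $\cL$. Now (b) follows from Theorem~\ref{thm:NS}.

Every element of $\Lambda$ is a difference of dominant ones, so the bundles
\eqref{eq:product} have non-zero meromorphic sections. Conversely, the local
rings of a complex Banach manifold are factorial, and coprime germs stay
coprime at nearby points \cite{Ra70}. As in finite dimensions, a non-zero
meromorphic section of $\cL$ is therefore a quotient $s_+/s_-$ of non-zero
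holomorphic sections of line bundles $\cL_\pm$ with
$\cL\cong\cL_+\otimes\cL_-^{-1}$. Applying (b) to $\cL_\pm$ proves (a).
\end{proof}

\section{The Picard group}\label{sec:pic}

By Proposition~\ref{prop:rank}, only factors $\bP^1$ can contribute
non-homogeneous bundles. Except in the statements of Theorem~\ref{thm:pic}
and Corollary~\ref{cor:homog}, we use the setting of Section~\ref{sec:sl2}.

\subsection{The monopole equations}

\begin{defn}
A \emph{monopole} is a holomorphic map $\Phi$ from an open subset of $G(\cA)$
to $\cA'$ such that, for all $x\in\fsl_2(\C)$ and $a,b\in\cA$,
\begin{gather}
D_{xa}\Phi[b]=D_{xb}\Phi[a],\tag{M1}\\
(D_{Ha}D_{Hb}+2D_{Ea}D_{Fb}+2D_{Fa}D_{Eb})\Phi=0.\tag{M2}
\end{gather}
It is \emph{global} if it is defined on all of $G(\cA)$. We write $\Mon(\cA)$
for the space of global monopoles with $\Phi(\1)=0$.
\end{defn}

\begin{thm}\label{thm:pic}
Let $\g$ and $\fp$ be arbitrary, and let $m$ be the number of factors
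$X_i\cong\bP^1$. Then $\cL\mapsto(\Phi_\cL(\1),\Phi_\cL-\Phi_\cL(\1))$ is an
isomorphism of groups
\[
\Pic X(\cA)\to\widehat P(\cA)\times\Mon(\cA)^m .
\]
The first factor corresponds to the homogeneous bundles.
\end{thm}

We need two lemmas. Put $B_x(a,b)=D_{xa}\Phi[b]$. If (M1) holds, then
\[
K_\Phi(xa,yb):=\tfrac12B_{[x,y]}(a,b)
\]
defines a holomorphic $2$-form.

\begin{lem}\label{lem:equations}
A $2$-form $K$ and a map $\Phi$ satisfy \eqref{eq:bog} if and only if {\rm(M1)}
holds and $K=K_\Phi$. In this case $dK=0$ is equivalent to {\rm(M2)}.
\end{lem}

\begin{proof}
With $\beta(x,y)=K(xa,yb)$, equation \eqref{eq:bog} says that
\begin{align*}
\beta(E,E)&=0, & \beta(H,H)&=B_H(b,a)-B_H(a,b),\\
\beta(H,E)&=B_E(b,a), & \beta(E,H)&=-B_E(a,b),
\end{align*}
and that the same holds for all conjugates of the pair $(H,E)$. By the first
equation the symmetric part of $\beta$ vanishes on the nilpotent cone, so it
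is a multiple of the Killing form. Since $H$ and $E$ are orthogonal, the
second line gives $B_E(a,b)=B_E(b,a)$. The conjugates of $E$ span $\g$, so
(M1) holds. Then $\beta(H,H)=0$, so $\beta$ is alternating and hence of the
form $\ell([x,y])$ with $\ell\in\g^*$. The second line gives
$\ell(x)=\frac12B_x(a,b)$. Conversely, (M1) and $K=K_\Phi$ imply the four
equations.

Now write $D_{xa}D_{yb}\Phi[c]=T^+_{x,y}(a,b,c)+T^-_{x,y}(a,b,c)$, where $T^+$
is symmetric and $T^-$ is alternating in $x,y$. Both are symmetric in $b,c$.
The relation $[D_{xa},D_{yb}]=D_{[x,y]ab}$ shows that $T^+$ is symmetric in
$a,b$ and that $T^-_{x,y}(a,b,c)+T^-_{x,y}(b,a,c)=B_{[x,y]}(ab,c)$. Hence
\[
2T^-_{x,y}(a,b,c)=B_{[x,y]}(ab,c)+B_{[x,y]}(ac,b)-B_{[x,y]}(bc,a).
\]
Insert this into
\[
2\,dK(xa,yb,zc)=\sum_{\rm cyc}
\big(D_{xa}D_{[y,z]b}\Phi[c]-B_{[[x,y],z]}(ab,c)\big).
\]
The terms with arguments $(ab,c)$ add up to $B_v(ab,c)$, where
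\[
v=\tfrac12\big([x,[y,z]]+[y,[z,x]]-[z,[x,y]]\big)-[[x,y],z]=0
\]
by the Jacobi identity. The other terms in $B$ cancel in the same way. What
remains is $\sum_{\rm cyc}T^+_{x,[y,z]}(a,b,c)$. This is alternating in
$x,y,z$, and for $(x,y,z)=(H,E,F)$ it is the left hand side of (M2), evaluated
at~$c$.
\end{proof}

Let $\cY_k$ be the space of homogeneous polynomials of degree $k$ on $\g$ that
are harmonic for the Killing form. It is the irreducible $G$-module of
dimension $2k+1$. Let $S_{k+1}$ be the space of continuous symmetric
$(k+1)$-linear forms on $\cA$. A function \emph{vanishes to order $k$} at $\1$
if its derivatives of order less than $k$ vanish there.

\begin{lem}\label{lem:leading}
{\rm(a)} If $\Phi$ is a global monopole and $\eps$ is idempotent, then
$D_{x\eps}\Phi=0$ for $x\in\g$, and $\Phi[\eps]$ is constant. In particular
$\Phi$ is right $G$-invariant.

{\rm(b)} If a monopole $\Phi$ near $\1$ vanishes to order $k\geq1$, then its
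\emph{leading term}
\[
x\mapsto T^k_x,\qquad
T^k_x(a_0,\dots,a_k):=D_{xa_1}\cdots D_{xa_k}\Phi[a_0](\1),
\]
lies in $\cY_k\otimes S_{k+1}$. It is equivariant under conjugation by $G$,
and it is zero only if $\Phi$ vanishes to order $k+1$.
\end{lem}

\begin{proof}
(a) By (M2), the function $\gamma\mapsto\Phi(g\iota_\eps(\gamma))$ is
annihilated by the Casimir operator of $G$. Its restriction to $\SU_2$ is
harmonic, so the function is constant. The assertion on $\Phi[\eps]$ follows
from (M1).

(b) The expression $D_{x_1a_1}\cdots D_{x_ka_k}\Phi[a_0](\1)$ is symmetric in
the pairs $(x_i,a_i)$, because commutators have lower order. By (M1) it is
symmetric in $a_0$ and $a_k$. It is therefore symmetric in $a_0,\dots,a_k$
and, separately, in $x_1,\dots,x_k$. So it is determined by $T^k$, and by (M2)
it is traceless in the $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pic}]
By Proposition~\ref{prop:rank} we may assume that we are in the setting of
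Section~\ref{sec:sl2}. Curvature forms are closed, so $\Phi=\Phi_\cL$ is a
global monopole by Lemma~\ref{lem:equations}. For an idempotent $\eps$
consider the loop
\[
c_\eps(s)=\iota_\eps(\exp(2\pi isH)),\qquad0\leq s\leq1 .
\]
Since $\iota_\eps^*K=0$ and $G$ is simply connected, $\nabla$ has trivial
holonomy along $c_\eps$. So has $\nabla^\infty$, by its definition. By
\eqref{eq:higgs} the constant $\Phi[\eps]$ is an integer, and
Lemma~\ref{lem:char} gives $\Phi(\1)\in\widehat P(\cA)$. In view of
Proposition~\ref{prop:constant}, it remains to realize a given
$\Phi\in\Mon(\cA)$ as a Higgs field.

We first show that $K_\Phi$ is exact. Let $l_\gamma$ denote left translation.
The monopole $\overline\Phi=\int_{\SU_2}l_\gamma^*\Phi\,d\gamma$ vanishes at
$\1$ and is invariant under conjugation by $\SU_2$. Since $\cY_k$ has no
invariants for $k\geq1$, Lemma~\ref{lem:leading} gives $\overline\Phi=0$.
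Hence $\int_{\SU_2}l_\gamma^*K_\Phi\,d\gamma=0$. Choose a compactly supported
probability measure $\nu$ on $\mathfrak{su}_2$ that $\exp$ maps to Haar
measure, and let $\tilde x$ be the right invariant vector field of $x$. By
Cartan's formula, $K_\Phi=d\omega$ for the holomorphic $1$-form
\[
\omega=-\int\!\!\int_0^1l_{\exp sx}^*(i_{\tilde x}K_\Phi)\,ds\,d\nu(x).
\]
By Lemma~\ref{lem:leading}(a), $K_\Phi(x\eps,\cdot)=0$ for all idempotents
$\eps$. Being closed, $K_\Phi$ is therefore right $G$-invariant. It follows
that $\omega$ is right $G$-invariant and that $\omega(x\eps)=0$.

By Lemma~\ref{lem:equations}, the form
$\vartheta(\xi)=\omega(\xi)+\Phi[q_o\xi]$, $\xi\in\fp(\cA)$, is closed on each
coset $gP(\cA)$. The map $(b,a)\mapsto\exp(Eb)\exp(Ha)$ is the universal
covering of $P(\cA)$, and its kernel consists of the pairs $(0,a)$ with
$e^a=1$. So the loops $c_\eps$ generate $\pi_1(P(\cA))$. Since
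$\Phi[\eps]=0$, the form $\vartheta$ vanishes along $gc_\eps$. Therefore
$j(g,p)=\exp\int_g^{gp}\vartheta$ is a well-defined holomorphic cocycle. Let
$\cL$ be the quotient of $G(\cA)\times\C$ by $(gp,z)\sim(g,j(g,p)z)$.

As $\vartheta$ vanishes on $\fp\otimes1$, we have $j(g,p)=1$ for $p\in P$.
Thus $\sigma(g,\gamma P):=[g\gamma,1]$ is a frame of $\kappa^*\cL$. For
$t=\gamma P$ and $\xi\in\fp_t(\cA)$, the right invariance of $\omega$ and
$\Phi$ gives
\[
(\nabla^t_\xi\sigma/\sigma)(g)=\vartheta(\Ad(\gamma)^{-1}\xi)(g\gamma)
=\omega(\xi)(g)+\Phi[q_t\xi](g).
\]
Hence $\Phi_\cL=\Phi$.
\end{proof}

\subsection{Global solutions and local forms}

\begin{defn}
Let $k\geq1$. A form $Q\in S_{k+1}$ is \emph{local} if it vanishes whenever
one argument is $1$ and if, for all $a,b_2,\dots,b_k\in\cA$, the entire
function
\[
z\mapsto Q(e^{za},e^{-za},b_2,\dots,b_k)
\]
has exponential type zero. We write $\Loc_{k+1}(\cA)$ for the space of local
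forms.
\end{defn}

We regard $Q$ as a functional on the $(k+1)$-fold projective tensor power of
$\cA$, which is a commutative Banach algebra. Let $a^{(0)},\dots,a^{(k)}$ be
the images of $a$ in the factors, and put $\delta_a=a^{(0)}-a^{(1)}$. The
growth condition then says
\begin{equation}\label{eq:weak}
|Q(\delta_a^n\,b_2^{(2)}\cdots b_k^{(k)})|^{1/n}\to0 .
\end{equation}

The group $G$ acts on $\Mon(\cA)$ by left translation. By
Lemma~\ref{lem:leading}(a) this agrees with the action by conjugation.

\begin{thm}\label{thm:mon}
Only the modules $\cY_k$, $k\geq1$, occur in $\Mon(\cA)$. The leading term
identifies the $\cY_k$-isotypic component with
$\cY_k\otimes\Loc_{k+1}(\cA)$. The sum of these components is dense in the
compact open topology.
\end{thm}

\begin{proof}
Density follows from the Peter--Weyl Theorem. Let $\Mon_k$ be the space of
global monopoles vanishing to order $k$ at $\1$. These spaces have zero
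intersection, and $\Mon_k/\Mon_{k+1}$ embeds in $\cY_k\otimes S_{k+1}$. The
isotypic projections, given by integration over $\SU_2$, preserve the
filtration. Hence only the $\cY_k$ occur, and the $\cY_k$-isotypic component
maps isomorphically onto $\Mon_k/\Mon_{k+1}$. This quotient has the form
$\cY_k\otimes Z_k$ with $Z_k\subseteq S_{k+1}$. We have to show that
$Z_k=\Loc_{k+1}(\cA)$.

\smallskip
\emph{Step 1: Transfer from $\C^{k+1}$.}
Let $\Psi=(\Psi_0,\dots,\Psi_k)$ be a monopole near $\1\in G^{k+1}$ for the
algebra $\C^{k+1}$, and let $Q\in S_{k+1}$. For $g\in G(\cA)$ near $\1$ put
\begin{equation}\label{eq:transfer}
\Psi_Q[c](g):=Q\Big(\sum_ic^{(i)}\Psi_i(g^{(0)},\dots,g^{(k)})\Big),
\end{equation}
where the matrices $g^{(i)}$ are substituted into the Taylor series of
$\Psi_i$. Let $D_x^{j}$ be the derivative in the $j$th factor of $G^{k+1}$.
Inside $Q$, the operator $D_{xa}$ acts as $\sum_ja^{(j)}D^j_x$. So (M1) and
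(M2) for $\Psi$ imply that $\Psi_Q$ is a monopole near $\1$.

\smallskip
\emph{Step 2: The forms in $Z_k$ are local.}
Let $\Phi$ be a global monopole and $y\in\g$. We first show that the bilinear
form $B(a,c)=D_{ya}\Phi[c](\1)$ is local. It is symmetric, and $B(1,\cdot)=0$.
The $\g$-valued global monopole
\[
\Phi^\sharp(g)=\int_{\SU_2}\Phi(\gamma^{-1}g)\otimes\Ad(\gamma)y\,d\gamma
\]
is equivariant under conjugation and vanishes at $\1$. By Schur orthogonality,
$D_{xa}\Phi^\sharp[c](\1)=\frac13B(a,c)x$.

We compute $\Phi^\sharp$ explicitly. Put
\[
\rho(s)=(s\coth s)'=\sum_{n\geq1}(-1)^{n-1}\frac{4n\zeta(2n)}{\pi^{2n}}s^{2n-1}
=\tfrac23s+\cdots .
\]
The function $f=s\coth s$ satisfies $f''+2f'\coth s=2$. Differentiating gives
\[
\rho''+2\rho'\coth s-2\rho/\sinh^2s=0 .
\]
Define an equivariant holomorphic $\g$-valued function near $\1\in G$ by
$\psi(\exp x)=(\rho(s)/s)\,x$, where $x^2=s^2\1$. In polar coordinates on
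$\SU_2=\mathbb S^3$, with radius $s/i$, the last equation says that $\psi$ is
harmonic. So the Casimir operator annihilates $\psi$. On functions of
$g_0g_1^{-1}$ we have $D^1_x=-D^0_x$, and the Casimir operator is
bi-invariant. Therefore
\[
\Psi(g_0,g_1)=\big(\psi(g_0g_1^{-1}),-\psi(g_0g_1^{-1})\big)
\]
is a $\g$-valued monopole for $\C^2$. Its transfer $\Psi_B$ is equivariant,
vanishes at $\1$, and satisfies
\[
D_{xa}\Psi_B[c](\1)=\tfrac23B(\delta_c\delta_a)x=-\tfrac43B(a,c)x .
\]
Thus $\Psi_B+4\Phi^\sharp$ is equivariant and vanishes to order $2$. Since
$\cY_k\otimes\g$ has no invariants for $k\geq2$, Lemma~\ref{lem:leading}(b)
shows that it is zero. Consequently, for small~$z$,
\[
-4\Phi^\sharp[a](\exp zHa)=\sum_{n\geq1}(-1)^{n-1}\frac{4n\zeta(2n)}{\pi^{2n}}
B(\delta_a^{2n})\,z^{2n-1}H .
\]
The left hand side is entire in $z$, so $|B(\delta_a^{2n})|^{1/n}\to0$. By
symmetry $B$ vanishes on odd powers of $\delta_a$. Hence $B$ is local.

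We apply this to the left translates of $\Phi$. For every $b\in\cA$ the form
$B^b(a,c)=D_{ya}\Phi[c](\exp yb)$ is local. Lemma~\ref{lem:hartogs} applies to
the functions $b\mapsto B^b(\delta_a^n)$, and their derivatives of order $k-1$
at $b=0$ give \eqref{eq:weak} for $Q=T^k_y$. This form vanishes for $a_0=1$,
because $\Phi[1]$ is constant. So $Z_k\subseteq\Loc_{k+1}(\cA)$.

\smallskip
\emph{Step 3: A norm estimate.}
Let $Q\in\Loc_{k+1}(\cA)$. We claim that
\begin{equation}\label{eq:strong}
\|Q(\delta_a^n\,\cdot\,)\|^{1/n}\to0\qquad(a\in\cA).
\end{equation}
Write $\mathbf b=b_2^{(2)}\cdots b_k^{(k)}$ and apply Lemma~\ref{lem:hartogs} to
$Q(\delta_a^n\mathbf b)$ as a function of $(a,b_2,\dots,b_k)$. Differentiate
twice in $a$ and once in each $b_i$. This shows that the $n$th roots of the
norms of the multilinear forms
$(c,d,b_2,\dots,b_k)\mapsto Q(\delta_c\delta_d\delta_a^n\mathbf b)$ tend to
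$0$. For even $n$, the symmetry of $Q$ gives
\[
2Q(c^{(0)}d^{(1)}\delta_a^{n+1}\mathbf b)
=Q\big((\delta_c\delta_{ad}-\delta_{ac}\delta_d)\delta_a^n\mathbf b\big).
\]
This proves \eqref{eq:strong} for odd exponents, and hence for all. By
symmetry, \eqref{eq:strong} also holds with $a^{(j)}-a^{(0)}$ in place of
$\delta_a$.

\smallskip
\emph{Step 4: Every local form lies in $Z_k$.}
We use a contour integral of the kind familiar from twistor theory. Put
\[
N(y)=(y_1-y_0)^2(y_2-y_0)\cdots(y_k-y_0),\qquad\varphi(y)=N(y)/y_0 .
\]
For $g\in G^{k+1}$ near $\1$, let $\varphi_g(y)=\varphi(g_0y_0,\dots,g_ky_k)$
and
\[
\Psi_j(g)=\frac1{2\pi i}\oint_{|t|=1}(\partial_j\varphi_g)(t,\dots,t)\,dt .
\]
We have $D^j_x\varphi_g=x(y_j)\partial_j\varphi_g$, where $E(t)=1$, $H(t)=2t$
and $F(t)=-t^2$. For $j\ne l$, both $D^l_x\Psi_j$ and $D^j_x\Psi_l$ are the
integral of $x(t)\partial_j\partial_l\varphi_g$. This is (M1). Moreover,
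\[
(D^j_HD^l_H+2D^j_ED^l_F+2D^j_FD^l_E)\varphi_g
=-2(y_j-y_l)^2\partial_j\partial_l\varphi_g
\]
for all $j,l$. The first derivatives of the right hand side vanish on the
diagonal, which gives (M2). So $\Psi$ is a monopole for $\C^{k+1}$.

Since $\varphi$ vanishes to order $k+1$ along the diagonal, $\Psi$ vanishes to
order $k$ at $\1$. For small $a\in\C^{k+1}$, taking residues gives
$\Psi_j(\exp Ea)=\partial_jN(a)$. Let $Q$ be local. The coefficient of
$y_0\cdots y_k$ in $N$ is $-2$, and every other monomial of $N$ misses a
variable. Hence $Q(N(a^{(0)},\dots,a^{(k)}))=-2Q(a,\dots,a)$ for $a\in\cA$,
and differentiation yields
\begin{equation}\label{eq:lead}
\Psi_Q[c](\exp Ea)=-2(k+1)\,Q(c,a,\dots,a).
\end{equation}

It remains to extend $\Psi_Q$ to $G(\cA)$. The sum $\sum_j\Psi_j$ is the
integral of a derivative, hence zero. By (M1), $\Psi$ is therefore locally
invariant under diagonal right translations. So $\Psi_j=\sum_n\Psi_{j,n}$ is a
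convergent power series in the entries of the matrices
\[
g_lg_0^{-1}-\1=(g_l-g_0)g_0^{-1},\qquad1\leq l\leq k,
\]
with $\Psi_{j,n}$ homogeneous of degree $n$. Replacing $\Psi_j$ by
$\Psi_{j,n}$ in \eqref{eq:transfer}, and using the image of $g$ in
$\SL_2(\cA)$, defines a holomorphic map $f_n\colon G(\cA)\to\cA'$. The
functions $\|f_n\|^{1/n}$ are locally uniformly bounded.

Fix $g$ and expand $\Psi_{j,n}$ into monomials. The absolute values of the
coefficients have sum at most $C^n$. Each monomial is a product of $n$ entries
of $(g^{(0)})^{-1}$ and $n$ of the $4k$ entries of the matrices
$g^{(l)}-g^{(0)}$. One of these $4k$ entries occurs at least $n/4k$ times. So
\eqref{eq:strong} gives $\|f_n(g)\|^{1/n}\to0$. By Lemma~\ref{lem:hartogs},
$\sum_nf_n$ is holomorphic on $G(\cA)$. It extends $\Psi_Q$, so it lies in
$\Mon_k$ by the Identity Theorem. By \eqref{eq:lead}, its leading term at
$x=E$ is a non-zero multiple of $Q$. Hence $Q\in Z_k$.
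\end{proof}

Fixing all but two arguments of a local form gives a local bilinear form. We
thus obtain:

\begin{cor}\label{cor:homog}
Let $\g$ and $\fp$ be arbitrary. All holomorphic line bundles on $X(\cA)$ are
homogeneous if and only if $X$ has no factor $\bP^1$ or $\Loc_2(\cA)=0$.
\end{cor}

\begin{exs}
(a) Let $\cA$ be a $C^*$-algebra, $B\in\Loc_2(\cA)$ and $a=a^*$. The function
$B(e^{za},e^{-za})$ has exponential type zero and is bounded on the imaginary
axis. By the Phragm\'en--Lindel\"of Theorem it is constant. Its second
derivative at $0$ is $-2B(a,a)$, so $B=0$. Hence
$\Pic X(\cA)\cong\widehat P(\cA)$ for all $\g$ and $\fp$.

(b) If $d\ne0$ is a continuous point derivation of $\cA$, then
$d(e^{za})d(e^{-za})=-z^2d(a)^2$. So $d^{\otimes(k+1)}$ is local for every
$k\geq1$, and $\Mon(\cA)$ is infinite dimensional. By Theorem~\ref{thm:main},
none of the resulting non-homogeneous bundles has a non-zero meromorphic
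section.

(c) For $\cA=C^1(\mathbb S^1)$ and a measure $\mu$, the forms
$\int a_0'\cdots a_k'\,d\mu$ are local. These are polarizations of local
functionals of the kind found in \cite{LZ04}.
\end{exs}

\section{The space of sections}\label{sec:sections}

Let $\g$ and $\fp$ be arbitrary again. Let $\cL$ be a non-trivial line bundle
whose space $V$ of holomorphic sections is non-zero. By
Theorem~\ref{thm:main}, $\cL=\cL_\chi$ has the form \eqref{eq:product} with
$r\geq1$ and dominant $\lambda_j$. Put
\[
I_j=\ker\eta_j,\qquad T_j=I_j/\overline{I_j^2},\qquad
n_j=\max_\theta\lambda_j(\check\theta)\geq1,\qquad
J=\overline{I_1^{n_1}\cdots I_r^{n_r}},
\]
where $\theta$ runs through the highest roots of the simple ideals of $\g$.
The dual $T_j'$ is the space of continuous point derivations at $\eta_j$. Let
$V_0\cong\bigotimes_jH^0(X,L_{\lambda_j})$ be the irreducible submodule of
sections pulled back from $X^r$.

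\begin{thm}\label{thm:sections}
\begin{itemize}
\item[\rm(a)] Every element of $V$ is pulled back from $X(\cA/J)$.
\item[\rm(b)] $\dim V<\infty$ if and only if $\dim T_j<\infty$ for all $j$
with $n_j\geq2$.
\item[\rm(c)] $V$ is irreducible, that is, $V=V_0$, if and only if $T_j=0$ for
all $j$ with $n_j\geq2$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $\theta$ be the highest root of a simple ideal $\g_i$. Choose an
$\fsl_2$-triple with $E\in\g_{-\theta}$, $H=-\check\theta$ and
$F\in\g_\theta$. Put $m_j=\lambda_j(\check\theta)$, $m=\sum_jm_j$ and
$\nu=\prod_j\eta_j^{m_j}$. For $f\in V$ let $\ell(a)=D_{Fa}f(\1)$. We claim
that $\ell(J)=0$.

Let $w\in G$ be the image of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $b=e^a$ we
have
\[
\exp(Eb)\,w=\exp(Fb^{-1})\exp(Ha)\exp(-Eb^{-1}).
\]
Indeed, this is a matrix identity in $\SL_2(\cA)$, and it lifts to the
universal covering by continuity in $a$. Hence
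$f(\exp(Eb)w)=\nu(b)f(\exp(Fb^{-1}))$. Replace $b$ by $zb$ and compare the
coefficients of $z^{m-1}$. For $m=0$ this gives $\ell=0$. For $m>0$ it shows
that $\nu(b)\ell(b^{-1})$ is a polynomial in $b\in\exp\cA$. Put $b=z-c$ and
integrate over a large circle in $z$. We obtain
\begin{equation}\label{eq:CH}
\ell\Big(\prod_j(c-\eta_j(c))^{m_j}\Big)=0\qquad(c\in\cA).
\end{equation}

Discard the indices with $m_j=0$, and let $I=\bigcap_jI_j$. Polarizing
\eqref{eq:CH} for $c\in I$ gives $\ell(I^m)=0$. So $\ell$ is a functional on
$\cA/I^m\cong\prod_j\cA/I_j^m$. Now take $c$ with $j$th component $zc_j$,
where $c_j\in I_j$, and with all other components $1$. The coefficient of
$z^{m_j}$ in \eqref{eq:CH} shows that $\ell$ vanishes on $c_j^{m_j}$ in the
$j$th factor. By polarization, $\ell$ vanishes on $\bigcap_jI_j^{m_j}$, and by
continuity on $J$.

Since $V$ is left invariant, $D_{Fa}V=0$ for $a\in J$. The operators $D_y$,
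$y\in\fb$, act on $V$ by scalars. So the space of $x\in\g$ with $D_{xa}V=0$
for all $a\in J$ is invariant under $\fb$. It contains the highest root
vectors, hence equals $\g$.

In exponential charts the surjection $G(\cA)\to G(\cA/J)$ is the linear
quotient map. Its kernel is connected because $G(\cA/J)$ is simply connected,
so the kernel is generated by $\exp(\g\otimes J)$. Each $f\in V$ therefore
descends to a holomorphic function on $G(\cA/J)$. This function is
$P(\cA/J)$-equivariant because $P(\cA)\to P(\cA/J)$ is surjective.

\smallskip
\emph{Sufficiency in {\rm(b)} and {\rm(c)}.}
We have $\cA/J\cong\prod_j\cA/\overline{I_j^{n_j}}$, and $T_j^{\otimes k}$ has
dense image in $\overline{I_j^k}/\overline{I_j^{k+1}}$. Under the condition in
(b), $\cA/J$ is therefore finite dimensional. For finite dimensional algebras,
homogeneous line bundles have finite dimensional spaces of sections
\cite[Cor.~3.9]{MNS10}. Under the condition in (c), $\cA/J\cong\C^r$, so
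$V=V_0$.

\smallskip
\emph{Necessity.}
We use extensions defined by point derivations, as in \cite[Sec.~7]{NS11} and
\cite{Ko10}. Suppose that $\lambda=\lambda_j$ satisfies
$\lambda(\check\theta)\geq2$ for the highest root $\theta$ of $\g_i$, and put
$\eta=\eta_j$. Let $W$ be the simple $\g$-module with a lowest weight vector
$v$ of weight $-\lambda$. By \cite{PRV67}, a tensor product of two simple
modules contains the simple module having as an extremal weight the sum of the
highest weight of one factor and the lowest weight of the other. So there is a
non-zero $\g$-homomorphism $\beta\colon\g\otimes W\to W_1$, where $W_1$ is
simple with extremal weight $\theta-\lambda$. Now
\[
|\theta-\lambda|^2=|\lambda|^2-(\lambda(\check\theta)-1)|\theta|^2<|\lambda|^2,
\]
whereas all weights of $\fp\otimes v$ have length at least $|\lambda|$. Hence
$\beta(\fp\otimes v)=0$. Since $\g\otimes v$ generates $\g\otimes W$, there
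are $x_0\in\g$ and $u\in W_1^*$ with $u(\beta(x_0\otimes v))=1$.

For $d\in T_j'$, the formula
\[
(xa)(w,w_1)=\big(\eta(a)xw,\ \eta(a)xw_1+d(a)\beta(x\otimes w)\big)
\]
defines a representation of $\g(\cA)$, hence of $G(\cA)$, on $W\oplus W_1$.
The algebra $\fp(\cA)$ acts on $(v,0)$ by $-\lambda\otimes\eta$. So applying
$u$ to the second component of $g(v,0)$ gives a section of $\eta^*L_\lambda$
that vanishes at $\1$. Multiply it by sections of the other factors in
\eqref{eq:product} that equal $1$ at $\1$. We obtain $f_d\in V$ with
\[
D_{x_0a}f_d(\1)=d(a)\qquad(a\in\cA).
\]
So $V$ is infinite dimensional if $T_j$ is. For $f\in V_0$, the functional
$a\mapsto D_{x_0a}f(\1)$ factors through $\C^r$, which has no non-zero point
derivations. Hence $f_d\notin V_0$ for $d\neq0$.
\end{proof}

\begin{cor}
Suppose that $X$ is not a point.
\begin{itemize}
\item[\rm(a)] If $\cA$ has no non-zero continuous point derivation, then every
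meromorphic function on $X(\cA)$ is a rational function of finitely many
evaluations $\eta_j\colon X(\cA)\to X$.
\item[\rm(b)] If there is an injective holomorphic map from $X(\cA)$ to the
projective space of a Banach space, then $\widehat\cA$ is finite and the
radical of $\cA$ is nilpotent.
\end{itemize}
\end{cor}

\begin{proof}
A meromorphic function is a quotient of two holomorphic sections of one line
bundle, so (a) follows from Theorem~\ref{thm:sections}(c). (Sections of the
trivial bundle are constant, by the case $m=0$ of the preceding proof.) In
(b), apply Theorem~\ref{thm:sections}(a) to the pullback of the hyperplane
bundle. The map factors through $X(\cA/J)$, so injectivity forces $J=0$, that
is, $I_1^{n_1}\cdots I_r^{n_r}=0$.
\end{proof}

For loop spaces of $\bP^1$, non-embedding results of this kind were proved in
\cite{Zh10} for equivariant embeddings and in \cite{AI24} for Sobolev loops
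and Hilbert space targets.

\end{document}
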